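\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ssh}{\mathcal S^\sharp}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tF}{\widetilde F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[]{On the functional equation of the standard twist\\ in the critical strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Kaczorowski and Perelli found a functional equation of Hurwitz-Lerch type for the standard twist $F(s,\alpha)$ of the $L$-functions of half-integral weight cusp forms. We prove, in every degree $d$, a two-sided functional equation which converges in the critical strip, is uniform in $\alpha$, and has theirs as a limiting case. We deduce that the standard twist satisfies the Riemann-type functional equation of $F(s)$ in mean square, on intervals of length $T^{d/(d+1)+\eps}$. For $d=2$ this exponent is best possible. We also determine when a Riemann-type equation holds pointwise. Applications are given to growth, moments and zeros.

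\smallskip
{\bf Mathematics Subject Classification (2020):} 11M41, 11F66, 11F37

\smallskip
{\bf Keywords:} standard twist, functional equations, mean values, Selberg class

\section{Introduction}

{\bf 1.1.~Motivations.} Let $F(s)=\sum a(n)n^{-s}$ be an $L$-function of degree $d$, and write $s=\sigma+it$ and $e(x)=e^{2\pi ix}$. The standard twist of $F(s)$ is
\[
F(s,\alpha)=\sum_{n=1}^\infty\frac{a(n)}{n^s}e(-\alpha n^{1/d}).
\]
Kaczorowski and Perelli \cite{KP20} asked whether it has a functional equation, and also asked about its poles, growth, zeros, moments and dependence on $\alpha$. For cusp forms of half-integral weight $\kappa$ they expressed $F(s,\alpha)$ by means of $h^*+1$ $\Gamma$-factors, where $h^*=|\kappa-1|-1/2$, multiplied by general Dirichlet series in $1-s$. In \cite{KP21} they extended this to the extended Selberg class $\Ssh$, with an error function which they estimated for fixed $\alpha$ and $\sigma<0$, and they determined the poles. For degree 1 see also Zaghloul \cite{Zag}.

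These equations have two limitations, even when there is no error function. The series on the right hand side converge absolutely, in general, only for $\sigma<0$. Moreover, these series are not standard twists, so inside the critical strip one unknown function is expressed by others. The aim of this paper is to remove both limitations. We first prove a functional equation with convergent sums for all $s$. We then show that in mean square it becomes an equation of Riemann type, with a standard twist on each side. By Proposition 4.1 of \cite{KP20}, no such equation holds pointwise if $d\ge2$ and $F\in\Ssh$ satisfies the Ramanujan conjecture.

\medskip
{\bf 1.2.~Definitions and notation.} Let $\cA$ be the class of non-zero ordinary Dirichlet series $F(s)$, absolutely convergent for $\sigma>1$, which continue meromorphically to $\mathbb C$ with finitely many poles and polynomial growth on vertical strips, and satisfy
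\begin{equation}\label{fe}
F(s)=\chi(s)F^*(1-s),\qquad \chi(s)=\omega Q^{1-2s}\prod_{j=1}^r\frac{\Gamma(\lambda_j(1-s)+\overline{\mu_j})}{\Gamma(\lambda_js+\mu_j)}.
\end{equation}
Here $F^*(s)=\sum a^*(n)n^{-s}$ is absolutely convergent for $\sigma>1$, $|\omega|=1$, $Q,\lambda_j>0$ and $\mu_j\in\mathbb C$. We assume that $d=2\sum\lambda_j\ge1$ and that $\sum\Im\mu_j=0$; the latter can always be arranged by a vertical shift. Up to such a shift, $\cA$ contains all functions of positive degree in $\Ssh$, for which $a^*(n)=\overline{a(n)}$, $\Re\mu_j\ge0$ and only $s=1$ may be a pole. It also contains the normalized $L$-functions of cusp forms of weight $\kappa$ on $\Gamma_0(N)$, with any unitary multiplier system, for which
\begin{equation}\label{cusp}
r=1,\qquad \lambda_1=1,\qquad \mu_1=(\kappa-1)/2,\qquad Q=\sqrt N/2\pi .
\end{equation}
If $F\in\cA$ then $F^*\in\cA$. Infinitely many $a^*(n)$ are non-zero, since otherwise \eqref{fe} would give $F(2+it)\to0$ as $t\to\infty$.

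Let $q=(2\pi)^dQ^2\prod\lambda_j^{2\lambda_j}$ be the conductor. Throughout we write
\[
B=\frac{2\pi d}{q^{1/d}},\quad s_0=\frac{d+1}{2d},\quad w=d(s_0-s)=\beta+i\tau,\quad \nu_\alpha=\frac{2\pi\alpha}B,\quad n_\alpha=\nu_\alpha^d .
\]
The reflection formula and Stirling's formula give, for every $L\ge1$, bounded $\beta$ and large $|\tau|$,
\begin{equation}\label{stir}
B^w\chi(s)=\big(c_+e^{-i\pi w/2}+c_-e^{i\pi w/2}\big)\sum_{\ell<L}d_\ell\,\Gamma(w-\ell)+O\big(|\tau|^{\beta-1/2-L}\big),
\end{equation}
where $d_0=1$ and $|c_\pm|=(B/2\pi)^{1/2}$. The $d_\ell$, $\ell\ge0$, are the structural coefficients of \cite[Section 1.3]{KP21}. By the {\it half-integral case} we mean \eqref{cusp} with $2\kappa$ a positive odd integer. In that case $d_\ell=0$ for $\ell>h^*$, and for $L>h^*$ formula \eqref{stir} is an identity without error term; see \cite[Subsection 2.1]{KP20}.

The letter $\nu$ runs over the numbers $\pm n^{1/d}$, $n\ge1$, and we put
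\[
\xi=\nu+\nu_\alpha,\qquad c(\pm n^{1/d})=c_\pm a^*(n)n^{-(d-1)/2d}.
\]
Thus $\sum|c(\nu)||\nu|^{-\beta}<\infty$ for $\beta>(d+1)/2$. Complex powers take their principal values. We fix a smooth function $W$ with $0\le W\le1$, equal to $0$ for $x\le1$ and to $1$ for $x\ge2$, such that $\sqrt{1-W^2}$ is also smooth. Let $V=1-W$ and
\[
G(w,y)=\int_0^\infty W(x)x^{w-1}e^{-iyx}\dd x\qquad(\beta<0,\ y\in\mathbb R).
\]
By partial integration, $G(w,y)$ is entire in $w$ if $y\neq0$, and $G(w,0)$ has only a simple pole at $w=0$.

The poles $\rho$ of $F(s)$ give rise to the explicit functions
\begin{align*}
R(s,\alpha)&=d\sum_\rho\res_{z=\rho}F(z)\,\Gamma(d(z-s))(2\pi i\alpha)^{-d(z-s)},\\
R_X(s,\alpha)&=d\sum_\rho\res_{z=\rho}F(z)\,(X/B)^{d(z-s)}G(d(z-s),\nu_\alpha X).
\end{align*}
The first is the residual term of \cite{KP21}; it decays exponentially as $t\to+\infty$. We put $\tF(s,\alpha)=F(s,\alpha)-R(s,\alpha)$ for $\alpha>0$, and $\tF(s,0)=F(s)$. Hence $\tF(s,\alpha)=F(s,\alpha)$ whenever $F(s)$ is entire.

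\medskip
{\bf 1.3.~Two-sided functional equation.} For $X>0$ define the dual sum
\[
S_X(w,\alpha)=\sum_{\ell<L}d_\ell X^{w-\ell}\sum_\nu\frac{c(\nu)}{(i\nu)^\ell}\,G(w-\ell,\xi X).
\]
Its terms decay faster than any power of $|\nu|$, for every $w$.

\medskip
{\bf Theorem 1.} {\sl Let $F\in\cA$ and $A,X_0>0$, and let $L$ be sufficiently large. Then, uniformly for $|\sigma|\le A$, $t\in\mathbb R$, $\alpha\ge0$ and $X\ge X_0$,
\begin{equation}\label{main}
\begin{split}
F(s,\alpha)=\sum_{n=1}^\infty\frac{a(n)}{n^s}e(-\alpha n^{1/d})V\Big(\frac{Bn^{1/d}}X\Big)&+B^{-w}S_X(w,\alpha)+R_X(s,\alpha)\\
&+O\Big(\Big(X+\frac{|t|}{1+\alpha}\Big)^{-A}\Big),
\end{split}
\end{equation}
and the error term is holomorphic in $s$. In the half-integral case the error term vanishes identically, for all $s\in\mathbb C$, $\alpha\ge0$ and $X>0$.}

\medskip
{\bf Remark 1.} For a cusp form of half-integral weight and $\sigma<0$ we may let $X\to0$ in \eqref{main}; see Subsection 2.3. The result is
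\begin{equation}\label{KP}
F(s,\alpha)=B^{-w}\sum_{\ell=0}^{h^*}d_\ell\,\Gamma(w-\ell)\sum_{\xi\ne0}c(\nu)(\xi/\nu)^\ell(i\xi)^{-w}.
\end{equation}
Since here $w=2(1-s)-1/2$ and $B=4\pi/\sqrt N$, this is the functional equation in the main theorem of \cite{KP20}. \qed

\medskip
{\bf 1.4.~Riemann-type equation in mean square.} Our main result needs no hypothesis on the size of the coefficients or of $F(s)$.

\medskip
{\bf Theorem 2.} {\sl Fix $F\in\cA$, $\sigma\in\mathbb R$, $\alpha,\alpha'\ge0$ and $0<\eps<1/(d+1)$. Let $I$ be any interval on which $|t|\asymp T$, and let $I^+$ be its $T^{d/(d+1)+\eps}$-neighbourhood. Then for large $T$
\begin{equation}\label{ms}
\int_I|\tF(s,\alpha)|^2\dd t\le C\int_{I^+}|\tF(s,\alpha')|^2\dd t,
\end{equation}
with $C$ independent of $I$ and $T$. If $\sum|a^*(n)|^2n^{2\sigma-2}=\infty$, one may take $C=1+o(1)$. Moreover,
\begin{equation}\label{msfe}
\int_I|\tF(s,\alpha)|^2\dd t\ll\int_{I^+}\big|\chi(s)\widetilde{F^*}(1-s,\alpha)\big|^2\dd t,
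\end{equation}
and the same holds with the two integrands interchanged.}

\medskip
Thus \eqref{msfe} and its converse say that \eqref{fe} survives twisting, in mean square and with the same factor $\chi(s)$. In degree 2 the length of the neighbourhood cannot be reduced.

\medskip
{\bf Theorem 3.} {\sl Let $2\kappa\ge5$ be odd, $N>4$ and $0<\theta<2/3$. There exist $\alpha>0$ and an entire $F\in\Ssh$ with data \eqref{cusp} such that, if $I^+$ is replaced by the $T^\theta$-neighbourhood of $I$, then \eqref{ms} with $\sigma=1/2$ and $\alpha'=0$ fails for every constant $C$.}

\medskip
The examples come from Hecke groups of infinite covolume, whose spaces of forms are infinite-dimensional by Hecke \cite{Hec}. We do not prove that $d/(d+1)$ is optimal in other degrees.

\medskip
{\bf 1.5.~Pointwise equations.} The next result shows that Theorem 2 has a pointwise counterpart only in degenerate cases, and that \eqref{KP} cannot be shortened.

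\medskip
{\bf Theorem 4.} {\sl {\rm(i)} Let $F\in\Ssh$ with $d>1$. There is an $\alpha>0$ such that $F(s,\alpha)=\chi_1(s)D(1-s)$, for some ordinary Dirichlet series $D$ and some $\chi_1$ of the shape in \eqref{fe}, if and only if $d$ is an integer and
\[
F(s)=m^{-s}F_1\Big(ds-\frac{d-1}2\Big)
\]
with $m\in\mathbb N$ and $F_1\in\Ssh$ of degree $1$.

{\rm(ii)} Let $F\in\cA$ and $\alpha>0$. Suppose that in some left half-plane
\begin{equation}\label{HL}
\tF(s,\alpha)=\sum_{j=1}^J\Gamma_j(s)\big(e^{i\pi ds/2}D_j^+(1-s)+e^{-i\pi ds/2}D_j^-(1-s)\big),
\end{equation}
where the $D_j^\pm$ are absolutely convergent general Dirichlet series with real frequencies, and $\Gamma_j(s)$ is a finite product $\prod_k\Gamma(\lambda_{jk}(1-s)+\mu_{jk})$ with $\lambda_{jk}>0$ and $\sum_k\lambda_{jk}=d$. Then $J\ge\#\{\ell:d_\ell\ne0\}$. In particular, $J\ge h^*+1$ for cusp forms of half-integral weight, and \eqref{HL} is impossible for cusp forms of integral weight.}

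\medskip
{\bf Remark 2.} Part (i) removes the Ramanujan conjecture from Proposition 4.1 of \cite{KP20}, which rests on \cite{KP14}. It shows that the lifts of degree 1 functions discussed in Remark 1 of \cite{KP20} are the only source of exceptions. Part (ii) extends the obstruction in Theorem 4 of \cite{KP21}, which concerns one specific choice of $\Gamma$-factors and series, to all choices in \eqref{HL}. \qed

\medskip
{\bf 1.6.~Order of growth and moments.} Let $\mu(\sigma,\alpha)$ denote the Lindel\"of function of $\tF(s,\alpha)$.

\medskip
{\bf Corollary 1.} {\sl Let $F\in\cA$ and $\alpha>0$. Then for every $\sigma$
\[
|\mu(\sigma,\alpha)-\mu(\sigma,0)|\le\frac d{2d+2}.
\]
If $\sum|a^*(n)|^2/n=\infty$ and $\int_T^{2T}|F(\frac12+it)|^2\dd t\sim cT\log^kT$ with $c>0$, then the same asymptotic formula holds for $F(\frac12+it,\alpha)$.}

\medskip
So the Lindel\"of hypothesis for $F(s)$ gives $\mu(\frac12,\alpha)<\frac12$ in every degree, whereas convexity gives $d/4$. We do not know whether $\mu(\sigma,\alpha)=\mu(\sigma,0)$ always holds. The second assertion applies, for example, to $\zeta(s)^2$ by Ingham's fourth moment formula, and to cusp forms of level 1 by Good \cite{Goo}.

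For half-integral weight, Corollary 1 of \cite{KP20} gives $\mu(\frac12,\alpha)\le\frac12$. We obtain the Weyl exponent, uniformly in $\alpha$. Let $\delta_\alpha=\min\{|n-n_\alpha|:n\in\mathbb N,\ n\ne n_\alpha\}$.

\medskip
{\bf Corollary 2.} {\sl Let $F(s)$ be attached to a cusp form of integral or half-integral weight on $\Gamma_0(N)$. Then for large $|t|$ and $0\le\alpha\le|t|^{1/3}$}
\[
F(\tfrac12+it,\alpha)\ll|t|^{1/3}\log|t|+(1+\alpha)\delta_\alpha^{-1/2}.
\]

\medskip
{\bf 1.7.~Nontrivial zeros.} Fix a sufficiently large $b$. Let $\mathcal Z(T)$ be the set of zeros $\rho$ of $F(s,\alpha)$ with $\Re\rho\ge-b$ and $T<|\Im\rho|\le2T$, counted with multiplicity.

\medskip
{\bf Corollary 3.} {\sl Let $F\in\cA$ be entire and $\alpha>0$. Then $|\mathcal Z(T)|=\frac d\pi T\log T+O(T)$ and
\[
\sum_{\rho\in\mathcal Z(T)}\big|\Re\rho-\tfrac12\big|\ll T\log\Big(2+\frac1T\int_{-3T}^{3T}|F(\tfrac12+it)|^2\dd t\Big).
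\]
For cusp forms the right hand side is $O(T\log\log T)$.}

\medskip
In particular, almost all the zeros counted in Corollary 3 of \cite{KP20} lie arbitrarily close to the critical line.

\section{Proof of Theorem 1}

{\bf 2.1.~Summation formula.} We use a formula of Voronoi type. Such formulae, and their use for approximate functional equations, are classical; see Chandrasekharan and Narasimhan \cite{CN}. Let $\mathfrak m$ be the measure with mass $a(n)n^{-s_0}x_n$ at $x_n=Bn^{1/d}$, $n\ge1$. Then for $\sigma>1$
\begin{equation}\label{mel}
B^wF(s,\alpha)=\int x^{w-1}e^{-i\nu_\alpha x}\dd\mathfrak m(x).
\end{equation}
Put $P(x)=d\sum_\rho\res_{z=\rho}F(z)(B/x)^{d(s_0-z)}$.

\medskip
{\bf Lemma 2.1.} {\sl Let $J$ be a large integer and $L\ge2J+2$. For every $\phi\in C_c^\infty(0,\infty)$
\begin{equation}\label{vor}
\int\phi\dd\mathfrak m=\int\phi\,(P+E)\dd x+\sum_{\ell<L}d_\ell\sum_\nu c(\nu)\int\phi(x)(i\nu x)^{-\ell}e^{-i\nu x}\dd x,
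\end{equation}
where $E$ is independent of $\phi$ and $(x\frac{\mathrm d}{\mathrm dx})^jE(x)\ll x^{-J}$ for $0\le j\le J$ and $x\ge X_0$. In the half-integral case $E=0$.}

\medskip
{\it Proof.} The function $\Phi(w)=\int\phi(x)x^{-w}\dd x$ is entire and decays rapidly on vertical strips. By Mellin inversion,
\[
\int\phi\dd\mathfrak m=\frac1{2\pi i}\int\Phi(w)B^wF(s)\dd w
\]
along a vertical line far to the left. We move the line to $\beta=L-3/4$. The poles contribute $\int\phi P\dd x$. On the new line we insert \eqref{fe} and \eqref{stir}, and use the identities
\[
\big(c_+e^{-i\pi w/2}+c_-e^{i\pi w/2}\big)F^*(1-s)=\sum_\nu c(\nu)(i\nu)^{-w},
\]
\[
\frac1{2\pi i}\int_{(L-3/4)}\Phi(w)\Gamma(w-\ell)z^{-w}\dd w=\int\phi(x)(zx)^{-\ell}e^{-zx}\dd x\qquad(\ell<L).
\]
The second is the Cahen-Mellin formula when $\Re z>0$, and it extends to $z=i\nu$ by continuity. We obtain \eqref{vor} with
\[
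E(x)=\frac1{2\pi i}\int_{(L-3/4)}e_L(w)F^*(1-s)x^{-w}\dd w,
\]
where $e_L(w)$ is the error term in \eqref{stir}. It is $O(|w|^{-5/4})$ on this line, and vanishes in the half-integral case.

Now move the line back to $\beta=J+1/2$. We cross at most simple poles at the integers $k$ with $J<k<L$, and they contribute multiples of $x^{-k}$. On the new line $e_L(w)\ll|w|^{-J-2}$, so we may differentiate $J$ times under the integral sign. \qed

\medskip
{\bf 2.2.~Functional equation.} Let $\phi(x)=x^{w-1}e^{-i\nu_\alpha x}W(x/X)$, with $\beta$ large and negative. We apply \eqref{vor} to $\phi(x)V(x/Y)$ and let $Y\to\infty$. All derivatives of these functions are integrable uniformly in $Y$, so the series over $\nu$ converge uniformly and \eqref{vor} holds for $\phi$.

By \eqref{mel}, the left hand side of \eqref{vor} is then $B^w$ times the difference between $F(s,\alpha)$ and the first sum in \eqref{main}. The right hand side equals
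\[
B^wR_X(s,\alpha)+S_X(w,\alpha)+\int\phi E\dd x.
\]
By partial integration, $G(w,y)$ decays faster than any power of $y$, locally uniformly in $w$. Also, $\int\phi E\dd x$ is holomorphic for $\beta<J$. Hence the identity continues to $\beta<J$.

Let $J$ be large in terms of $A$. Estimating trivially gives $\int\phi E\dd x\ll X^{-A}$. Integrating by parts $j=\lceil A\rceil$ times against $x^{i\tau}$ gives
\[
\int\phi E\dd x\ll|\tau|^{-j}\int_X^\infty x^{\beta-J-1}(1+\alpha x)^j\dd x\ll\Big(\frac{1+\alpha}{|\tau|}\Big)^j .
\]
The two bounds together prove Theorem 1. \qed

\medskip
{\bf 2.3.~The dual sum.} For $\beta>0$ we have
\begin{equation}\label{G}
G(w,y)=\Gamma(w)(iy)^{-w}-\int_0^2V(x)x^{w-1}e^{-iyx}\dd x,
\end{equation}
where the first term is omitted if $y=0$. For $y\ne0$ this follows by continuity from $\Im y<0$, and for $y=0$ by partial integration. Hence $|y|^\beta G(w,y)$ is bounded for fixed $w$. Moreover, as $X\to0$, $X^wG(w,\xi X)$ tends to $\Gamma(w)(i\xi)^{-w}$ if $\xi\ne0$, and to $0$ if $\xi=0$. Dominated convergence gives \eqref{KP} for large $\beta$, and it follows for $\sigma<0$ by analytic continuation.

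\medskip
{\bf Lemma 2.2.} {\sl Let $\beta$ be bounded, $|\tau|$ large and $A>0$.

{\rm(i)} If $|y|\le|\tau|/4$, then $G(w,y)=\Gamma(w)(iy)^{-w}+O(|\tau|^{-A})$, the first term being omitted for $y=0$.

{\rm(ii)} If $|y|\ge2|\tau|$, or if $|y|\gg|\tau|$ and $y\tau<0$, then $G(w,y)\ll|y|^{-A}$.

{\rm(iii)} If $|y|\asymp|\tau|$ and $y\tau>0$, then $G(w,y)=\Gamma(w)(iy)^{-w}(W(\tau/y)+r)$, where $\partial_\tau^jr\ll_j|\tau|^{-1-j}$ for all $j\ge0$.}

\medskip
{\it Proof.} (i) Denote the integral in \eqref{G} by $I_V(w)$. With $x=e^u$ its phase is $\tau u-ye^u$, whose derivative is at least $|\tau|/2$ in modulus. Repeated partial integration gives $I_V(w)\ll|\tau|^{-A}$ for $\beta\ge1$. The same bound holds for $I_{V'}(w)$ for all bounded $\beta$. The relation $wI_V(w)=iyI_V(w+1)-I_{V'}(w+1)$ extends the bound for $I_V(w)$ to smaller $\beta$.

(ii) Here $|y-\tau/x|\ge|y|/2$ for $x\ge1$, and each partial integration gains a factor $(|y|x)^{-1}$.

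(iii) As in (ii), we may smoothly discard all $x$ beyond a large constant. After the substitution $x=\tau v/y$ the phase is $\tau(\log v-v)$. Stationary phase at $v=1$ gives
\[
G(w,y)=(2\pi/|\tau|)^{1/2}(\tau/y)^we^{-i\tau\mp i\pi/4}\big(W(\tau/y)+O(1/|\tau|)\big)\qquad(\pm\tau>0),
\]
and the expansion may be differentiated; see \cite[Ch.~VIII, \S1]{Ste}. By Stirling's formula, $\Gamma(w)(iy)^{-w}$ has the same form with $1$ in place of $W(\tau/y)$. \qed

\medskip
From now on {\it negligible} means $O(T^{-A})$ for any prescribed $A$, with $L$ chosen large enough.

\medskip
{\bf Lemma 2.3.} {\sl Fix $C_0\ge2$. Let $\beta$ be bounded, $T/C_0\le|\tau|\le C_0T$, $0\le\alpha\le T^{1/2}$ and $B/2\le X\le T^2$. Then, up to a negligible error,
\begin{equation}\label{dual}
S_X(w,\alpha)=\Gamma(w)\sum_{0<|\xi|\le2C_0T/X}c(\nu)(i\xi)^{-w}\Omega_\nu(\tau),
\end{equation}
where $\Omega_\nu(\tau)=W(|\tau/\xi X|)+r_\nu(\tau)$ and $r_\nu^{(j)}\ll_j(1+\alpha)T^{-1-j}$. If $|\xi|X\le T/4C_0$, then}
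\[
\Omega_\nu(\tau)=\sum_{\ell<L}d_\ell(\xi/\nu)^\ell\,\Gamma(w-\ell)/\Gamma(w).
\]

{\it Proof.} We have $\xi/\nu\ll1+\alpha$, and the $j$-th derivative of $\Gamma(w-\ell)/\Gamma(w)$ is $O(T^{-\ell-j})$. Apply Lemma 2.2(i) if $|\xi|X\le T/4C_0$, and Lemma 2.2(ii) if $|\xi|X>2C_0T$. In the remaining range apply Lemma 2.2(iii) if $\xi\tau>0$. If $\xi\tau<0$ take $r_\nu=0$; the corresponding terms on both sides are then negligible. \qed

\medskip
Note that $|\Gamma(w)(i\xi)^{-w}|\asymp T^{\beta-1/2}|\xi|^{-\beta}$ if $\xi\tau>0$, with an extra factor $e^{-\pi|\tau|}$ if $\xi\tau<0$. For fixed $\alpha$ the latter terms are therefore negligible. Also, by Lemma 2.2(i) and Cauchy's formula, for fixed $\alpha\ge0$
\begin{equation}\label{RR}
F(s,\alpha)-R_{B/2}(s,\alpha)=\tF(s,\alpha)+O(T^{-A}).
\end{equation}

We shall also need a standard bound. If $d=2$ and $\sum_{n\le x}(|a(n)|^2+|a^*(n)|^2)/n\ll\log x$, then
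\begin{equation}\label{mv}
\int_{|t|\asymp T}|F(\tfrac12+it)|^2\dd t\ll T\log T.
\end{equation}
Indeed, take $\alpha=0$ and $X=\sqrt T$ in \eqref{main} and \eqref{dual}. Both sums have length $O(T)$, and the $r_\nu$ contribute $O(1)$. Remove the weights by partial summation and apply the mean value theorem for Dirichlet polynomials.

\section{Proof of Theorems 2 and 3}

{\bf 3.1.~Reduction to a finite measure.} Let $\eps$ be small and put
\[
Y=T^{d/(d+1)},\qquad H=YT^\eps,\qquad\text{so that}\qquad(T/Y)^d=Y.
\]
We shall cut the integral \eqref{mel} at $x=Y$. Below this point the twist oscillates too slowly to affect a mean square over an interval of length $H$. Above it, Theorem 1 gives a dual sum with $O(Y)$ terms, and these are orthogonal on such an interval.

For $B\le X\le T^2$ let
\[
A_X(\tau)=\int x^{w-1}e^{-i\nu_\alpha x}W(2x/B)V(x/X)\big(\mathrm d\mathfrak m(x)-P(x)\dd x\big).
\]
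We have $W(2x/B)=1$ on the support of $\mathfrak m$, and $W(2x/B)V(x/X)=W(2x/B)-W(x/X)$. Hence Theorem 1 and \eqref{RR} give, for $|\tau|\asymp T$,
\[
B^w\tF(s,\alpha)=A_X(\tau)+S_X(w,\alpha)+O(T^{-A}).
\]
For $X=T^2$ the dual sum is negligible by Lemma 2.3. Substituting $x=e^u$, we write $A_{T^2}(\tau)=\widehat{\psi_\alpha}(\tau)=\int e^{i\tau u}\dd\psi_\alpha(u)$. The measure $\psi_\alpha$ is supported in $|u|\le3\log T$ and has total variation $T^{O(1)}$. By construction
\begin{equation}\label{tw}
\psi_\alpha=\exp\big(-i(\nu_\alpha-\nu_{\alpha'})e^u\big)\psi_{\alpha'}.
\end{equation}
Put $W_X(u)=W(e^u/X)$. For $|\tau|\asymp T$ and $X\asymp Y$ we then have
\begin{equation}\label{psi}
\widehat{\psi_\alpha}(\tau)=B^w\tF(s,\alpha)+O(T^{-A}),\qquad\widehat{W_X\psi_\alpha}(\tau)=S_X(w,\alpha)+O(T^{-A}).
\end{equation}

In view of its support, $\widehat{\psi_\alpha}$ equals its convolution with $h(\tau\log T)\log T$ for a suitable fixed Schwartz function $h$. By Cauchy's inequality it follows that, for $|t_0|\asymp T$,
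\begin{equation}\label{pt}
|\tF(\sigma+it_0,\alpha)|^2\ll\log T\int_{|t-t_0|\le T^\eps}|\tF(\sigma+it,\alpha)|^2\dd t+T^{-A}.
\end{equation}

\medskip
{\bf 3.2.~Localization.} Fix a real $g\in C_c^\infty(-1,1)$ with $\int g^2=1$, and let $|\tau_0|\asymp T$. For a measure $\psi$ of total variation $T^{O(1)}$ put
\[
\cQ(\psi)=\int g\Big(\frac{\tau-\tau_0}H\Big)^2|\widehat\psi(\tau)|^2\dd\tau,\qquad\cN(\psi)=\int_{|\tau-\tau_0|\le H}|\widehat\psi(\tau)|^2\dd\tau .
\]
By Plancherel's theorem $\cQ(\psi)=\|k*\psi\|_2^2$, where $k(u)=(2\pi)^{-1/2}\int g(\frac{\tau-\tau_0}H)e^{-i\tau u}\dd\tau$.

\medskip
{\bf Lemma 3.1.} {\sl If $p$ is smooth on $\mathbb R$ and $p^{(j)}\ll_jY^j$ for all $j\ge0$, then}
\[
\cQ(p\psi)=\int|p|^2|k*\psi|^2\dd u+O\big(T^{-\eps}\cN(\psi)+T^{-A}\big).
\]

{\it Proof.} In $(k*p\psi)(u)=\int k(u-v)p(v)\dd\psi(v)$ we expand $p(v)$ about $u$ by Taylor's formula with $J$ terms. The first term gives $p\cdot(k*\psi)$. The Fourier multiplier of the kernel $u^jk(u)$ has modulus $H^{-j}|g^{(j)}(\frac{\tau-\tau_0}H)|$. Hence the term of order $j$ has $L^2$-norm $O((Y/H)^j\cN(\psi)^{1/2})$. The remainder has $L^2$-norm
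\[
\ll Y^J\|u^Jk\|_2\,T^{O(1)}\ll T^{-J\eps+O(1)},
\]
which is negligible for large $J$. \qed

\medskip
Write $\cN_\alpha=\cN(\psi_\alpha)$ and $U=\sqrt{1-W_Y^2}$. We use the partition $U^2+W_Y^2=1$, as in the localization formula for Schr\"odinger operators. Lemma 3.1 gives
\[
\cQ(\psi_\alpha)=\cQ(U\psi_\alpha)+\cQ(W_Y\psi_\alpha)+O(T^{-\eps}\cN_\alpha+T^{-A}),
\]
and similarly for $\alpha'$. Since $e^u\le2Y$ on the support of $U$, the lemma also applies to $p=U\exp(-i(\nu_\alpha-\nu_{\alpha'})e^u)$, and $|p|=U$. By \eqref{tw} we get $\cQ(U\psi_\alpha)=\cQ(U\psi_{\alpha'})+O(T^{-\eps}\cN_{\alpha'}+T^{-A})$. Therefore
\begin{equation}\label{loc}
\cQ(\psi_\alpha)-\cQ(\psi_{\alpha'})=\cQ(W_Y\psi_\alpha)-\cQ(W_Y\psi_{\alpha'})+O\big(T^{-\eps}(\cN_\alpha+\cN_{\alpha'})+T^{-A}\big).
\end{equation}

\medskip
{\bf 3.3.~Proof of Theorem 2.} Let $X\asymp Y$. We compute $\cQ(W_X\psi_\alpha)$ from \eqref{psi} and \eqref{dual}. Distinct frequencies $\xi_1,\xi_2\ll T/Y$ of the same sign satisfy
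\[
|\log(\xi_1/\xi_2)|\gg(T/Y)^{-d}=T^\eps/H.
\]
So the off-diagonal terms are negligible, by partial integration in $\tau$, and
\begin{equation}\label{diag}
\cQ(W_X\psi_\alpha)=\sum_{\xi\tau_0>0}\frac{|c(\nu)|^2}{|\xi|^{2\beta}}\int g\Big(\frac{\tau-\tau_0}H\Big)^2|\Gamma(w)|^2e^{\pi|\tau|}|\Omega_\nu(\tau)|^2\dd\tau+O(T^{-A}),
\end{equation}
the sum being restricted as in \eqref{dual}. Here $|\xi|\asymp|\nu|$, and $|c(\nu)|^2|\nu|^{-2\beta}$ is a constant multiple of $|a^*(n)|^2n^{2\sigma-2}$.

Choose $C_1$ so that $n\le C_1Y$ for all terms in \eqref{diag} with $X=Y$, both for $\alpha$ and for $\alpha'$. Put $K=HT^{2\beta-1}$ and
\[
\Delta=\sum_{n\le C_1Y}|a^*(n)|^2n^{2\sigma-2},\qquad\eta=\frac1\Delta\sum_{n\le C_1Y}|a^*(n)|^2n^{2\sigma-2-1/d}.
\]
Then $\Delta\gg1$ and $\eta\le1$. If $\Delta\to\infty$, then $\eta\to0$.

First we use \eqref{diag} for $\alpha'$, with $X=\delta Y$ and $\delta>0$ small and fixed. Every $n$ with $n_{\alpha'}<n\le C_1Y$ then occurs, with $\Omega_\nu=1+o(1)$. All terms are non-negative, and $a^*(n)\ne0$ for some $n>n_{\alpha'}$. Hence $\cQ(W_X\psi_{\alpha'})\gg K\Delta$, and Lemma 3.1 gives
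\begin{equation}\label{low}
\cN_{\alpha'}\gg K\Delta\gg K.
\end{equation}

Next we take $X=Y$ and compare $\alpha$ with $\alpha'$. For large $|\nu|$, a bounded change of $\xi$ changes $|\xi|^{-2\beta}W(|\tau/\xi Y|)^2$ by $O(|\nu|^{-2\beta-1})$. The same bound covers the contribution of $r_\nu$, and it holds trivially for the terms with bounded $\nu$. Therefore
\[
\cQ(W_Y\psi_\alpha)-\cQ(W_Y\psi_{\alpha'})\ll\eta K\Delta\ll\eta\,\cN_{\alpha'}.
\]
Together with \eqref{loc} and \eqref{low} this yields
\[
\cQ(\psi_\alpha)\le\cQ(\psi_{\alpha'})+O\big((\eta+T^{-\eps})\cN_{\alpha'}+T^{-\eps}\cN_\alpha\big).
\]

Regard $I$ as an interval of values of $\tau$, and let $I(r)$ be its $r$-neighbourhood. Integrating over $\tau_0\in I(H)$ and dividing by $H$ we obtain
\[
\int_I|\widehat{\psi_\alpha}|^2\le\big(1+O(\eta+T^{-\eps})\big)\int_{I(2H)}|\widehat{\psi_{\alpha'}}|^2+O(T^{-\eps})\int_{I(2H)}|\widehat{\psi_\alpha}|^2 .
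\]
We apply this inequality to its own last term. After $j$ steps, $I(2H)$ is replaced by $I(2jH)$ and the last term is $O(T^{-j\eps+O(1)})$. For large fixed $j$, this term and the errors in \eqref{psi} are absorbed by \eqref{low}. Since $\eps$ is arbitrary, \eqref{ms} follows, with $C=1+O(\eta+T^{-\eps})$.

To prove \eqref{msfe} and its converse, apply \eqref{ms} to $F$ with the parameters $\alpha$ and $0$, then use \eqref{fe}, and then apply \eqref{ms} to $F^*$. The factor $|\chi(s)|\asymp T^{d(1/2-\sigma)}$ may be taken outside the integrals. \qed

\medskip
{\bf 3.4.~A large space of solutions.} Let $\kappa$ and $N$ be as in Theorem 3. Let $\cH$ be the real Hilbert space of functions $f(z)=\sum_{n\ge1}a(n)n^{(\kappa-1)/2}e(nz)$ on the upper half-plane $\mathbb H$ such that
\[
a(n)\in\mathbb R,\qquad\|f\|^2=\sum a(n)^2/n<\infty,\qquad f(-1/Nz)=(\sqrt Nz/i)^\kappa f(z).
\]
By Hecke's correspondence \cite{Hec}, each non-zero $f\in\cH$ gives an entire function $F_f(s)=\sum a(n)n^{-s}$ in $\Ssh$ with data \eqref{cusp}. For an orthonormal basis $(f_j)$ of $\cH$, with coefficients $a_j(n)$, put
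\[
\mathrm{Tr}(M)=\sum_j\sum_{n\le M}a_j(n)^2/n .
\]
This does not depend on the basis.

\medskip
{\bf Lemma 3.2.} {\sl There is no $\delta>0$ such that $\mathrm{Tr}(M)\ll M^{1-\delta}$.}

\medskip
{\it Proof.} The group $\mathcal G$ generated by $z\mapsto z+1$ and $z\mapsto-1/Nz$ is the free product of the two cyclic groups, with fundamental domain $|x|<1/2$, $|z|>N^{-1/2}$. Hence $f(z)\mapsto f(z+1)$ and $f(z)\mapsto(\sqrt Nz/i)^{-\kappa}f(-1/Nz)$ define an action $f\mapsto f|\gamma$ of $\mathcal G$. Let $\mathcal G_\infty$ be the subgroup of translations.

Let $I_0=(N^{-1/2},1/2)$, and let $z_0=x_0+iy_0$ with $x_0$ in a fixed compact subinterval of $I_0$ and $y_0\to0$. The intervals $\gamma I_0$ are disjoint, so their lengths add up to at most $1$ as $\gamma$ runs over $\mathcal G_\infty\backslash\mathcal G$. Since $\gamma'$ is positive and convex on $I_0$, we have $\Im\gamma z_0\le y_0\gamma'(x_0)\ll y_0|\gamma I_0|$. Thus
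\begin{equation}\label{eis}
\sum_{\gamma\in\mathcal G_\infty\backslash\mathcal G}\Im\gamma z_0\ll y_0 .
\end{equation}

Put $h(z)=(4y_0)^{\kappa/2}((z-\overline{z_0})/i)^{-\kappa}$ and $f=\sum_\gamma h|\gamma$. If $\varrho$ denotes hyperbolic distance, then $y^{\kappa/2}|h(z)|=\cosh^{-\kappa}(\varrho(z,z_0)/2)$, which is integrable over $\mathbb H$ since $\kappa>2$. The minimal distance between points of the orbit of $z_0$ tends to infinity as $y_0\to0$. Therefore
\[
y^{\kappa/2}|f(z)|\le\sum_\gamma\cosh^{-\kappa}(\varrho(z,\gamma z_0)/2)\ll1,\qquad y_0^{\kappa/2}|f(z_0)|=1+o(1).
\]
In particular, the Fourier expansion of $f$ has only terms with $n\ge1$. The integral of $\cosh^{-\kappa}(\varrho(z,z_1)/2)$ over $\mathbb H$ against $\mathrm dx\dd y/y$ is a finite constant times $\Im z_1$. So unfolding and \eqref{eis} give
\[
\sum_n\frac{|a(n)|^2}n\asymp\int_0^\infty\!\!\int_0^1y^\kappa|f|^2\frac{\mathrm dx\dd y}y\ll\int_0^\infty\!\!\int_0^1y^{\kappa/2}|f|\frac{\mathrm dx\dd y}y\ll y_0 .
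\]
The real parts and the imaginary parts of the $a(n)$ each define an element of $\cH$. It follows that $\sum_jy_0^\kappa|f_j(z_0)|^2\gg1/y_0$. Integrating over $x_0$ we obtain
\[
\sum_j\sum_n\frac{a_j(n)^2}n(ny_0)^\kappa e^{-4\pi ny_0}\gg\frac1{y_0},
\]
and the lemma follows by partial summation. \qed

\medskip
{\bf 3.5.~Proof of Theorem 3.} Suppose that the theorem is false. Write
\[
\mathcal I_T(f)=\int_{|t+T|\le2T^\theta}|F_f(\tfrac12+it)|^2\dd t .
\]
Then by \eqref{pt}, for every $f\in\cH$ and $\alpha>0$ there is an integer $C$ such that
\begin{equation}\label{baire}
|F_f(\tfrac12-iT,\alpha)|^2\le C(1+\mathcal I_T(f))\log T\qquad\text{for all }T\ge C.
\end{equation}
We restrict $\alpha$ to a compact interval on which $0<\nu_\alpha<1$. Formula \eqref{main} is exact here. With $X=B/2$ it shows that both sides of \eqref{baire} are continuous in $(f,\alpha)$, and that $F_f(s)\ll\|f\|T^{O(1)}$ for bounded $\sigma$ and $|t|\asymp T$. By Baire's theorem, one value of $C$ serves for all $f$ in a ball with some centre $f_*$, and all $\alpha$ in some interval $\mathcal J$. By linearity,
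\[
|F_f(\tfrac12-iT,\alpha)|^2\ll(1+\mathcal I_T(f)+\mathcal I_T(f_*))\log T\qquad(\|f\|\le1,\ \alpha\in\mathcal J).
\]

Fix $\theta'$ with $\theta<\theta'<2/3$. Given a large $M$, by \eqref{mv} we can choose $T\asymp M^{1/\theta'}$ with $\mathcal I_T(f_*)\ll T^\theta\log T$. Let $\cH'$ be the subspace of those $f$ for which $F_f$ vanishes to order at least $C_2\log T$ at all points $\frac12+ik$ with $k\in\mathbb Z$ and $|k+T|\le2T^\theta+1$. It is closed, of codimension $O(T^\theta\log T)$. If $C_2$ is large, Schwarz's lemma gives $\mathcal I_T(f)\ll\|f\|^2$ on $\cH'$.

Put $\tau=2T$, $\xi_n=\sqrt n+\nu_\alpha$ and
\[
D(f,\alpha)=\sum_na(n)n^{-1/4}\xi_n^{-1/2-i\tau}W\Big(\frac{2\tau}{B\xi_n}\Big).
\]
By Lemma 2.3 with $X=B/2$, this differs by $O(\|f\|)$ from a bounded multiple of $F_f(\frac12-iT,\alpha)$, because $T^{-1}\sum_{n\ll T^2}|a(n)|n^{-1/2}\ll\|f\|$. So $|D(f,\alpha)|^2\ll\|f\|^2T^\theta\log^2T$ on $\cH'$. As $D$ is linear in $f$, an orthonormal basis $(f_j)$ of $\cH'$ satisfies
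\begin{equation}\label{HS}
\sum_j|D(f_j,\alpha)|^2\ll T^\theta\log^2T\qquad(\alpha\in\mathcal J).
\end{equation}

For $n\le M$ and $m\ne n$, the derivative of $\tau\log(\xi_n/\xi_m)$ with respect to $\nu_\alpha$ has modulus
\[
\frac{\tau|\sqrt m-\sqrt n|}{\xi_m\xi_n}\gg TM^{-3/2},
\]
which is a positive power of $T$. The higher derivatives are bounded by constant multiples of the first. Fix $g_0\in C_c^\infty(\mathcal J)$ with $g_0\ge0$ and $\int g_0=1$. By partial integration, the functions $\xi_n^{-i\tau}$, $n\le M$, are orthonormal in $L^2(g_0\dd\alpha)$ up to negligible errors, and
\[
\int g_0(\alpha)D(f,\alpha)\xi_n^{i\tau}\dd\alpha=b_n\frac{a(n)}{\sqrt n}+O(T^{-A}\|f\|).
\]
Here $b_n\asymp1$ is independent of $f$, and the error term is linear in $f$. By Bessel's inequality and \eqref{HS}, the space $\cH'$ contributes $O(T^\theta\log^2T)$ to $\mathrm{Tr}(M)$. Its orthogonal complement contributes at most its dimension. Hence $\mathrm{Tr}(M)\ll M^{\theta/\theta'}\log^2M$, contrary to Lemma 3.2. \qed

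\section{Proof of Theorem 4}

{\bf 4.1.~Extraction of coefficients.} Fix $\alpha>0$, $L\ge1$ and $\beta>L+(d+1)/2$. We apply Theorem 1 with $X=B/2$, so that its first sum is empty, and with a larger value of $L$ if necessary. By Lemma 2.3 and \eqref{RR}, as $\tau\to\pm\infty$,
\begin{equation}\label{asy}
\frac{B^w\tF(s,\alpha)}{\Gamma(w)e^{\mp i\pi w/2}}=\sum_{\ell<L}d_\ell\frac{\Gamma(w-\ell)}{\Gamma(w)}\sum_{\pm\xi>0}c(\nu)\Big(\frac\xi\nu\Big)^\ell|\xi|^{-w}+O(|\tau|^{-L}),
\end{equation}
because the terms with $|\xi|\gg|\tau|$ contribute $O(|\tau|^{-L})$. This is a form of the asymptotic equation of \cite{KP21}. It holds locally uniformly in $\beta$.

Call $p(\tau)$ {\it slowly varying} if $p^{(j)}\ll_j|\tau|^{C-j}$ for some $C$ and all $j\ge0$. Fix $g\in C_c^\infty(1,2)$ with $g\ge0$ and $\int g=1$, and for $y>0$ put
\[
\mathcal M^\pm_y(h)=\frac1T\int g(\pm\tau/T)\,y^wh(\tau)\dd\tau .
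\]
Suppose that $p$ is slowly varying, and that $D$ is an absolutely convergent general Dirichlet series in $w$ without a term $y^{-w}$. Then $\mathcal M_y^\pm(pD)$ is negligible, by partial integration.

\medskip
{\bf 4.2.~Proof of (i).} If $F(s)$ has the stated form, then $F(s,m^{-1/d})=F(s)$, which proves one implication.

Conversely, let $F(s,\alpha)=\chi_1(s)D(1-s)$ and let $\beta$ be large. Then $|D(1-s)|\asymp1$, and the series with $\ell=0$ in \eqref{asy} also has modulus $\asymp1$. Comparing orders of magnitude as $t\to+\infty$, we see that $\chi_1$ has degree $d$. By Stirling's formula,
\[
\frac{B^w\chi_1(s)}{\Gamma(w)e^{\mp i\pi w/2}}=C_\pm B_1^w|\tau|^{i\vartheta}(1+o(1))\qquad(\tau\to\pm\infty),
\]
where $B_1>0$, $\vartheta\in\mathbb R$ and $|C_+|=|C_-|$.

Extend $c$ by zero to the whole real line. Apply $\mathcal M_y^\pm$, with $y>\nu_\alpha$, to \eqref{asy} with $L=1$. The contribution of $R(s,\alpha)$ is negligible: after normalization it is exponentially small for $\tau<0$, and it is $\nu_\alpha^{-w}$ times a slowly varying function for $\tau>0$. Let $b(y)$ be the coefficient of $y^{-w}$ in $B_1^wD(1-s)$. Letting $T\to\infty$ we get
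\[
|c(\pm y-\nu_\alpha)|=\Big|C_\pm\,b(y)\int g(u)u^{i\vartheta}\dd u\Big| .
\]
The right hand side does not depend on the sign, and $|c|$ is even. Hence
\begin{equation}\label{per}
|c(x)|=|c(x+2\nu_\alpha)|\qquad\text{for all }x>0 .
\end{equation}

Take $\nu>0$ with $c(\nu)\ne0$. By \eqref{per}, $(\nu+2k\nu_\alpha)^d$ is an integer for every integer $k\ge0$. If $d$ were not an integer, the differences of order $\lceil d\rceil$ of this sequence would be non-zero integers tending to $0$. So $d$ is an integer, and $(\nu+2k\nu_\alpha)^d$ is a polynomial in $k$ with rational coefficients. Its two leading coefficients show that $\nu/\nu_\alpha\in\mathbb Q$. Therefore all $n$ with $a(n)\ne0$ have the form $mk^d$, with a single $d$-th power free integer $m$.

A period in \eqref{per} contains finitely many frequencies, so $c$ is bounded, that is, $a(mk^d)\ll k^{(d-1)/2}$. These two properties are unaffected by the normalizing shift. Thus $F(s)=m^{-s}F_1(z)$ with $z=ds-(d-1)/2$, where $F_1$ is an ordinary Dirichlet series with bounded coefficients. The reflection $s\mapsto1-s$ corresponds to $z\mapsto1-z$. Hence $F_1$ satisfies a functional equation with the data $\lambda_j/d$ and $\mu_j+\lambda_j(d-1)/2d$, which has degree 1. Its only possible pole, $z=(d+1)/2$, lies in the half-plane of absolute convergence. So $F_1$ is entire and belongs to $\Ssh$. \qed

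\medskip
{\bf 4.3.~Proof of (ii).} Let $\tau\to-\infty$. By \eqref{HL} and Stirling's formula, the left hand side of \eqref{asy} equals $\sum_{j\le J}p_j(\tau)D_j(w)$ up to an exponentially small error. Here the $p_j$ are slowly varying and the $D_j$ are general Dirichlet series. Let $b_j(y)$ be the coefficient of $y^{-w}$ in $D_j$.

Suppose that $d_\ell\ne0$ for $J+1$ values of $\ell$, and take $L$ larger than all of them. Choose distinct $\nu_0,\dots,\nu_J<-\nu_\alpha$ with $c(\nu_k)\ne0$, and put $y_k=|\nu_k+\nu_\alpha|$. There are $z_0,\dots,z_J$, not all zero, with $\sum_kz_kb_j(y_k)=0$ for $1\le j\le J$. Applying $\sum_kz_k\mathcal M^-_{y_k}$ to \eqref{asy} we obtain
\[
\sum_{\ell<L}\Big\{d_\ell\sum_kz_kc(\nu_k)\Big(1+\frac{\nu_\alpha}{\nu_k}\Big)^\ell\Big\}\frac1T\int g\Big(\frac{-\tau}T\Big)\frac{\Gamma(w-\ell)}{\Gamma(w)}\dd\tau\ll T^{-L}.
\]
The factor after the braces has modulus $\asymp T^{-\ell}$, so every expression in braces vanishes. But the numbers $1+\nu_\alpha/\nu_k$ are positive and distinct, and a generalized Vandermonde determinant with such nodes is non-zero. Hence all $z_k$ vanish, a contradiction.

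Finally, for the data \eqref{cusp} the series $\sum d_\ell\Gamma(w-\ell)$ is the asymptotic expansion of a constant multiple of
\[
h(w)=2^w\Gamma\Big(\frac w2+\frac14+\mu_1\Big)\Gamma\Big(\frac w2+\frac14-\mu_1\Big).
\]
Inserting it into $h(w+2)=((w+\frac12)^2-(\kappa-1)^2)h(w)$ gives
\[
2(\ell+1)d_{\ell+1}=\big((\kappa-1)^2-(\ell+\tfrac12)^2\big)d_\ell .
\]
So all $d_\ell$ are non-zero for integral $\kappa$, and exactly $h^*+1$ of them are non-zero in the half-integral case. \qed

\section{Proof of the corollaries}

{\bf 5.1.~Proof of Corollary 1.} By \eqref{pt} and \eqref{ms}, we have $2\mu(\sigma,\alpha)\le2\mu(\sigma,\alpha')+d/(d+1)$ for all $\alpha,\alpha'\ge0$. This gives the first assertion. For the second, apply \eqref{ms} with $C=1+o(1)$ twice: once with $I=[T,2T]$, and once with $I^+=[T,2T]$ and the parameters interchanged. Recall that $R(s,\alpha)$ is exponentially small on this interval. \qed

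\medskip
{\bf 5.2.~An exponential sum.} For integral weight, estimates of the following type are due to Jutila \cite{Jut} and to Aggarwal, Holowinsky, Lin and Qi \cite{AHLQ}. We give a proof valid for any unitary multiplier system. The device of thickening a period before applying Cauchy's inequality is in the spirit of Bernstein and Reznikov \cite{BR} and Venkatesh \cite{Ven}.

\medskip
{\bf Lemma 5.1.} {\sl Let $f(z)=\sum a(n)n^{(\kappa-1)/2}e(nz)$ be a cusp form on $\Gamma_0(N)$, and let $1\ll M\ll T$. Let $v$ be smooth and supported in $[1,2]$, and let $\varphi$ be real and smooth on $[1/2,3]$. Suppose that $v^{(j)},\varphi^{(j)}\ll_j1$ for all $j\ge0$, and that $|\varphi''|\gg1$. Then}
\[
S:=\sum_na(n)v(n/M)e(T\varphi(n/M))\ll M^{1/2}T^{1/3}.
\]

{\it Proof.} Write $\eta=T/M$, $\phi(z)=y^{\kappa/2}f(z)$ and $\mathrm d\lambda=\mathrm dx\dd y/y^2$. Recall that $\phi$ is bounded. Fix $v_0\in C_c^\infty(1,2)$ with $\int v_0(y)y^{-2}\dd y=1$. By Fourier inversion $S=\int_{\mathbb H}\phi h\dd\lambda$, where
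\[
h(z)=\frac{v_0(My)}M\int v(r/M)\,r^{1/2}(ry)^{-\kappa/2}e^{2\pi ry}e\big(T\varphi(r/M)-rx\big)\dd r .
\]
Stationary phase gives, for $1\le My\le2$,
\[
h(z)=\eta^{-1/2}U(z)+O\big(T^{-A}(1+|x|)^{-2}\big),\qquad U(z)=U_0(x/\eta,My)e(\Psi(x)).
\]
Here $U_0$ is bounded together with its derivatives, and $U$ is supported in $|x|\ll\eta$, $1\le My\le2$. The stationary point is $r=-\Psi'(x)$, so $|\Psi'|\asymp M$ and $\Psi''\ll M/\eta$. It suffices to show that $S_0=\int\phi U\dd\lambda\ll T^{5/6}$.

In this proof $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ runs over $\Gamma_0(N)/\{\pm1\}$, which has a fundamental domain $\mathcal F$. We have $\phi(\gamma z)=j_\gamma(z)\phi(z)$, where $j_\gamma(z)$ is $e^{i\kappa\arg(cz+d)}$ times a constant of modulus 1. Let $\theta_\gamma(z)=\arg(cz+d)\in\mathbb R/\pi\mathbb Z$. Put $K=T^{2/3}$, and let $k$ be a smooth even bump function of width $1/K$ and mass 1 on $\mathbb R/\pi\mathbb Z$. Then
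\[
S_0=\int_{\mathcal F}\int_0^\pi\phi(z)\sum_\gamma j_\gamma(z)U(\gamma z)k(\theta-\theta_\gamma(z))\dd\theta\dd\lambda .
\]
We apply Cauchy's inequality and unfold, using the cocycle relations for $j_\gamma$ and $\theta_\gamma$. With $k_2=k*k$ this gives
\begin{equation}\label{unf}
|S_0|^2\ll\sum_\gamma\int_{\mathbb H}j_\gamma(z)U(\gamma z)\overline{U(z)}\,k_2(\theta_\gamma(z))\dd\lambda .
\end{equation}
The function $k_2$ is supported in $\theta\ll1/K$. Its maximum and its total variation are $O(K)$.

By Poisson summation and Parseval's identity, $\int_0^1|\sum_mh(z+m)|^2\dd x\ll1$. Hence the terms with $c=0$ contribute $O(K\eta M)=O(KT)$ to \eqref{unf}.

Let $c\ge1$. On the support of the integrand we have $|cz+d|\asymp1$ and $cy\ll1/K$. Thus $c\ll M/K$, and for fixed $y$ the variable $x$ lies in two intervals of length $O(1/c)$. Since $x$ and $p(x)=\Re\gamma(x+iy)$ are both $O(\eta)$, we also have $a,d\ll c\eta$. As $ad\equiv1\pmod c$, there are $O(c\eta^2)$ matrices for each $c$.

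On the two intervals $cz+d$ is close to the real axis, so
\[
p'=\Re(cz+d)^{-2}\asymp1,\qquad|p''|=2c\,|\Re(cz+d)^{-3}|\asymp c .
\]
The phase $\Psi(p(x))-\Psi(x)$ has second derivative $\Psi'(p)p''+O(M/\eta)$. This has modulus $\asymp Mc$ unless $c\eta\ll1$. The latter case involves $O(1)$ matrices, which trivially contribute $O(KM)$. Since $\theta_\gamma$ and $\Im\gamma z$ are monotonic in $x$ on each interval, the amplitude has total variation $O(K)$. By the second derivative test, the integral over $x$ is $O(K(Mc)^{-1/2})$. The integration over $y$ gives a further factor $M$. Altogether
\[
|S_0|^2\ll KT+\sum_{c\ll M/K}c\eta^2MK(Mc)^{-1/2}\ll KT+T^2K^{-1/2}\ll T^{5/3},
\]
as required. \qed

\medskip
{\bf 5.3.~Proof of Corollary 2.} We use \eqref{main} and \eqref{dual} with $T=|\tau|$ and $X=\sqrt T$. Both sums run over $n\ll T$. The $a^*(n)$ are also the coefficients of a cusp form on $\Gamma_0(N)$, and $\sum_{n\le x}|a^*(n)|^2\ll x$.

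Let $C$ be a large constant. By Cauchy's inequality, the dual terms with $|\nu|\le2C(1+\alpha)$ contribute in absolute value
\[
\ll(1+\alpha)\Big(\sum_{\substack{|\nu|\le2C(1+\alpha)\\ \xi\ne0}}\frac1{|\nu\xi|}\Big)^{1/2}\ll(1+\alpha)\big(\log T+\delta_\alpha^{-1}\big)^{1/2}.
\]
In the range $|\nu|\ge C(1+\alpha)$, the functions $r_\nu$ and the terms with $\xi\tau<0$ contribute $O(1)$.

We split what remains of the two sums smoothly into $O(\log T)$ pieces with $M\le n\le2M$. Each piece is a bounded multiple of $M^{-1/2}$ times a sum as in Lemma 5.1, with
\[
\varphi(r)=\pm\frac{\log r}{4\pi}-\frac{\alpha\sqrt{Mr}}T\qquad\text{or}\qquad\varphi(r)=\pm\frac1{2\pi}\log\Big(\sqrt r\pm\frac{\nu_\alpha}{\sqrt M}\Big),
\]
the signs being independent. In both cases $|\varphi''|\gg1$, because $\alpha\sqrt M/T$ and $\nu_\alpha/\sqrt M$, respectively, are small. Hence each piece is $O(T^{1/3})$, and the corollary follows. \qed

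\medskip
{\bf 5.4.~Proof of Corollary 3.} We follow Levinson's argument \cite{Lev}. For large $b$, formula \eqref{asy} gives $|F(s,\alpha)|\asymp|t|^{d(1/2-\sigma)}$ when $-b-1\le\sigma\le-b$ and $|t|$ is large. Moreover, $F(s,\alpha)$ has polynomial growth on vertical strips by Theorem 1 and Lemma 2.3. Littlewood's lemma \cite[\S\S9.4 and 9.9]{Tit} therefore gives, for $-b-1\le\sigma\le1/2$,
\begin{equation}\label{lit}
2\pi\sum_{\rho\in\mathcal Z(T)}\max(\Re\rho-\sigma,0)=\int_{T\le|t|\le2T}\log|F(\sigma+it,\alpha)|\dd t+O(T).
\end{equation}
For $\sigma=-b$ and $\sigma=-b-1$ this reads
\[
\pi\sum_{\rho\in\mathcal Z(T)}(\Re\rho-\sigma)=d(\tfrac12-\sigma)T\log T+O(T).
\]
These two relations give the formula for $|\mathcal Z(T)|$, and also $\sum(\Re\rho-\frac12)=O(T)$. Since $|x|=2\max(x,0)-x$, it remains to bound \eqref{lit} from above at $\sigma=1/2$. The required bound follows from the concavity of the logarithm and \eqref{ms} with $\alpha'=0$. The assertion on cusp forms follows from \eqref{mv}. \qed

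\end{document}
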